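\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\sz}[1]{\|#1\|}
\newcommand{\NE}{\overline{E}}

\title{On the minimum semidegree forcing the square of a Hamilton cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2012 Treglown raised the problem of extending P\'osa's conjecture to directed graphs. We solve this problem exactly for large digraphs: every digraph of sufficiently large order $n$ whose in- and outdegrees are all at least $2n/3$ contains the square of a directed Hamilton cycle. The bound is best possible for every such $n$. We also show that minimum semidegree $(1-1/(k+1+\frac14\ln k))n$ forces the $k$th power of a Hamilton cycle in a large digraph. The proof combines an increment argument with the Regularity lemma, absorption and a stability analysis.
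\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{dirac}, minimum degree $n/2$ guarantees a Hamilton cycle in a graph on $n\ge3$ vertices. P\'osa conjectured in 1962 that minimum degree $2n/3$ guarantees the square of a Hamilton cycle, and Seymour later conjectured that $kn/(k+1)$ guarantees its $k$th power. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{kss2,kssk} proved both conjectures for large graphs.

Dirac's theorem has a well-known directed form. The \emph{minimum semidegree} $\delta^0(G)$ of a digraph $G$ is the least of its in- and outdegrees. Ghouila-Houri~\cite{gh} showed that $\delta^0(G)\ge n/2$ forces a directed Hamilton cycle. The \emph{$k$th power} of a directed cycle has an edge from each vertex to each of the $k$ vertices that follow it; for $k=2$ it is called the \emph{square}. The following question goes back to Treglown~\cite{note}, and is stated in this form by DeBiasio, Han, Lo, Molla, Piga and Treglown~\cite{dhlmpt}.

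\begin{question}\label{q}
Must an $n$-vertex digraph $G$ with $\delta^0(G)\ge kn/(k+1)$ contain the $k$th power of a Hamilton cycle?
\end{question}

This degree condition is known to force perfect packings by tournaments on $k+1$ vertices when $n$ is a large multiple of $k+1$ (see~\cite{cdkm,dirhs}). Zhang, Wang and Yan~\cite{zwy} showed that $\delta^0(G)\ge(2/3+o(1))n$ forces the \emph{reverse} square of a Hamilton cycle, in which the chords point backwards. Less is known about Question~\ref{q} itself. Applying the undirected theorem to the graph of double edges shows that $(1-1/(2k+2))n$ suffices. For $k=2$, the minimum total degree threshold was found asymptotically in~\cite{dhlmpt} and exactly by Wang, Wei and Yan~\cite{wwy}; their result shows that $\delta^0(G)\ge4n/5$ suffices. Question~\ref{q} is recorded in~\cite{wwy} as open even for $k=2$. Our main result settles this case for large $n$.

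\begin{theorem}\label{main}
There is an $n_0\in\mathbb N$ such that every digraph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge2n/3$ contains the square of a Hamilton cycle.
\end{theorem}

The degree condition has no error term, and it cannot be lowered for any $n$ (see Section~\ref{sec:ex}). The special case in which all edges are double is P\'osa's conjecture for large graphs. By adding a vertex joined in both directions to all others, we also obtain a directed form of a theorem of Fan and Kierstead~\cite{fk}.

\begin{corollary}
Every digraph $G$ of sufficiently large order $n$ with $\delta^0(G)\ge(2n-1)/3$ contains the square of a Hamilton path.
\end{corollary}

We do not resolve Question~\ref{q} for $k\ge3$, but a simpler version of our argument comes close. Put
\[
r_1:=2\qquad\text{and}\qquad r_{j+1}:=r_j+1+\frac1{4r_j}.
\]
Then $k+1<r_k<k+1+\frac14\ln k$ for $k\ge2$.

\begin{theorem}\label{higher}
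For all $k\ge2$ and $\eta>0$ there is an $n_0\in\mathbb N$ such that every digraph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1-1/r_k+\eta)n$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

For cubes this gives $0.763n$, whereas double edges give $0.875n$ and Question~\ref{q} asks for $0.75n$.

Section~\ref{sec:sketch} outlines the argument and its relation to the work of Staden and Treglown~\cite{st}. Section~\ref{sec:ex} contains examples, and Section~\ref{sec:pre} collects notation and tools. The proofs occupy Sections~\ref{sec:rigid}--\ref{sec:end}.

\section{Overview of the proof}\label{sec:sketch}

\subsection{Regular digraphs}
The main task is to cover a reduced digraph $R$ evenly by closed square walks, and to pass from one such walk to another. The covering is easy if all in- and outdegrees of $R$ have the same value, which is at least $2|R|/3$. For each vertex $b$, Hall's theorem gives a perfect matching of edges from $N^-(b)$ to $N^+(b)$. Let $bc$ follow $ab$ whenever $ac$ lies in this matching. This splits $E(R)$ into closed square walks, which together visit all vertices equally often.

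In general $R$ has no regular spanning subdigraph of such large degree. Accepting the resulting loss, and iterating, leads to Theorem~\ref{higher}. For Theorem~\ref{main} we cannot afford any loss.

\subsection{An increment argument}
In their degree sequence version of P\'osa's conjecture, Staden and Treglown~\cite{st} had to deal with ends of square paths that cannot be connected directly. They steer such an end along a `folded path' in the reduced graph, pivoting from one triangle to the next. A count of neighbourhoods shows that a score attached to the current triangle rises at each step, until the end is good enough to be connected.

Our argument also involves a score that increases under pivoting. Their score is a sum of degrees, which carries no information in our setting; we score a whole \emph{set} of ends. Each pivot vertex $b$ contributes between $0$ and $1$, according to how many edges into $b$ have been reached and how many edges out of $b$ remain inaccessible. Lemma~\ref{increment} shows that the total score essentially cannot fall in one step. In Lemma~\ref{stable} we show that it cannot stall either, unless $R$ has an almost independent set of size about $|R|/3$. This gives both the connections and the even covering.

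As in~\cite{st}, walks in the reduced digraph then serve as guides for short paths in $G$. In Section~\ref{sec:embed} we join these paths by the Connecting-Absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}, giving each reservoir vertex its own absorber as in~\cite{abkp}. The three properties of $R$ that we use (Lemma~\ref{walks}) are in the spirit of the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{ls}.

\subsection{The extremal case}
Suppose that $G$ has an almost independent set $A$ of size about $n/3$. For graphs one finds a Hamilton cycle outside $A$ and inserts the vertices of $A$ by Hall's theorem~\cite{kss2,lss}. In a digraph, a vertex may resemble the members of $A$ in its outneighbourhood but not in its inneighbourhood. In Section~\ref{sec:extremal} we therefore classify the two neighbourhoods of each vertex separately, and use the exact degree condition to balance both classifications.

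\section{Extremal examples for Theorem~\ref{main}}\label{sec:ex}

Delete from the complete digraph on $n$ vertices all edges inside a set of size $\lfloor n/3\rfloor+1$. The resulting minimum semidegree is $\lceil2n/3\rceil-1$. The square of an $n$-cycle has no independent set this large, so Theorem~\ref{main} is sharp.

Two further examples explain the shape of the proof. In both, the vertex set is split into equal parts $V_1,V_2,V_3$. First, take all edges between distinct parts. Then $\delta^0=2n/3$, but a square path visits the parts in a fixed cyclic order, so some pairs of edges cannot be connected. Secondly, take all edges inside the parts and all edges from $V_i$ to $V_{i+1}$. Then $\delta^0=2n/3-1$ and there is no large independent set, yet there is no edge from $V_{i+1}$ to $V_i$. Pairs of this kind account for most of the work in Lemma~\ref{stable}.

\section{Preliminaries}\label{sec:pre}

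\subsection{Notation}
Digraphs have no loops, and have at most one edge in each direction between two vertices. For vertex sets $X,Y$, not necessarily disjoint, $E(X,Y)$ is the set of edges in $X\times Y$, and $\NE(X,Y)$ is its complement in $X\times Y$. Members of $\NE(X,Y)$ are \emph{non-edges}. In particular, every vertex is a non-neighbour of itself.

A \emph{$k$-walk} is a sequence $v_1\dots v_\ell$ such that $v_iv_j$ is an edge whenever $0<j-i\le k$. It is a \emph{$k$-path} if its terms are distinct. A \emph{closed $k$-walk} $C$ is one period of an infinite periodic $k$-walk. We write $\chi(C)$ for the vector counting the occurrences of each vertex in a sequence $C$. A \emph{$j$-clique} is a sequence of $j$ vertices, each sending an edge to all later ones.

A digraph on $n$ vertices is \emph{$\beta$-extremal} if some set of at least $(1/3-\beta)n$ vertices spans at most $\beta n^2$ edges. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Some proofs consider a sequence of counterexamples. Asymptotic notation then refers to that sequence, and we pass to subsequences without comment.

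\subsection{Regularity and expansion}
A pair $(X,Y)$ of disjoint sets has \emph{density} $|E(X,Y)|/(|X||Y|)$. It is \emph{$\eps$-regular} if this density changes by less than $\eps$ on passing to subsets of sizes greater than $\eps|X|$ and $\eps|Y|$. We use the degree form of the Regularity lemma of Alon and Shapira~\cite{as} (see also~\cite{kot}).

\begin{lemma}\label{reg}
For every $\eps>0$ there is an $M$ such that the following holds for all $d\in[0,1]$ and all digraphs $G$ of large order $n$. There are a partition $V_0,V_1,\dots,V_L$ of $V(G)$, with $L\le M$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_L|$, and a spanning subdigraph $G'$, such that:
\begin{itemize}
\item each in- and outdegree is smaller in $G'$ than in $G$ by at most $(d+\eps)n$;
\item in $G'$, the \emph{clusters} $V_1,\dots,V_L$ are independent, and every ordered pair of distinct clusters is $\eps$-regular with density $0$ or at least $d$.
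\end{itemize}
\end{lemma}

The \emph{reduced digraph} $R$ has the clusters as vertices and the pairs of positive density in $G'$ as edges. It satisfies $\delta^0(R)\ge(\delta^0(G)/n-d-2\eps)|R|$. The next lemma is standard.

\begin{lemma}\label{key}
Let $\eps\ll d,1/D$, and let $R$ be a reduced digraph of $G$ with parameters $\eps,d$ and clusters of size $m$. Let $H$ be a digraph with no double edges, maximum total degree at most $D$ and at most $\eps m$ vertices. Let $f\colon H\to R$ be a homomorphism, and let $C_x\subseteq f(x)$ have size at least $dm$ for each $x\in V(H)$. Then $H$ embeds in $G$ with each $x$ mapped into $C_x$.
\end{lemma}

\begin{proof}
Embed the vertices in turn. Map each to an unused candidate which is suitably joined to at least a $(d-\eps)$-fraction of the candidates of each unembedded neighbour, and shrink those candidate sets accordingly. Candidate sets keep size at least $d(d-\eps)^Dm$, and at most $(D+1)\eps m$ choices are excluded at each step.
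\end{proof}

For a set $S$ in a digraph on $n$ vertices, let $RN_\nu(S)$ be the set of vertices with at least $\nu n$ inneighbours in $S$. The digraph is a \emph{robust $(\nu,\tau)$-outexpander} if $|RN_\nu(S)|\ge|S|+\nu n$ whenever $\tau n<|S|<(1-\tau)n$.

\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{kot}]\label{kot}
Let $1/n\ll\nu\le\tau\ll\eta<1$. Every robust $(\nu,\tau)$-outexpander on $n$ vertices with minimum semidegree at least $\eta n$ has a Hamilton cycle.
\end{theorem}

\section{Rigid digraphs}\label{sec:rigid}

The aim of this section is to isolate the property that we need from a reduced digraph, and to verify it in the setting of Theorem~\ref{higher}.

\subsection{Potentials}
A \emph{potential} on a digraph $R$ with vertex set $V$ consists of real functions $\phi$ on the $k$-cliques and $w$ on $V$ such that every $(k+1)$-clique satisfies
\begin{equation}\label{pot}
\phi(v_2\dots v_{k+1})\le\phi(v_1\dots v_k)+w(v_{k+1}).
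\end{equation}

\begin{definition}
The digraph $R$ is \emph{$k$-rigid} if the following hold.
\begin{itemize}
\item[(R1)] In every potential with $\sum_vw(v)\le0$, we have $w=0$ and $\phi$ is constant.
\item[(R2)] If $\phi,w$ take values in an abelian group and always satisfy \eqref{pot} with equality, then $w=0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{walks}
Suppose that $R$ is $k$-rigid and that any $k$ of its vertices have a common outneighbour. Then:
\begin{itemize}
\item[(i)] for any $k$-cliques $Q,Q'$, some $k$-walk with at least $2k$ terms begins with $Q$ and ends with $Q'$;
\item[(ii)] the all-ones vector is a non-negative combination of vectors $\chi(C)$ of closed $k$-walks;
\item[(iii)] these vectors $\chi(C)$ generate the group $\mathbb Z^V$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), extend $Q$ by $k$ further terms. Let $\phi$ be $0$ on the $k$-cliques that can be reached from there, and $1$ on the others. With $w=0$ this is a potential, so $\phi$ is constant.

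Given $w$, let the \emph{weight} of a $k$-walk be the sum of $w$ over all terms but the first $k$. The cone in (ii) is generated by the finitely many closed $k$-walks which repeat no $k$-clique. So if (ii) fails, Farkas' lemma gives $w$ with $\sum_vw(v)<0$ and $w\cdot\chi(C)\ge0$ for all $C$. Let $\phi(Q)$ be the least weight of a $k$-walk ending with $Q$. This potential contradicts (R1).

For (iii), let $w(v)$ be the image of the unit vector of $v$ in the quotient of $\mathbb Z^V$ by the vectors $\chi(C)$. Fix a $k$-clique $Q_0$. By (i), all $k$-walks from $Q_0$ to a given $Q$ have the same weight $\phi(Q)$. Now (R2) gives $w=0$.
\end{proof}

\subsection{Higher powers}
Until the end of Section~\ref{sec:score}, $\Delta$ denotes an upper bound on the number of non-outneighbours, and of non-inneighbours, of a vertex of $R$. The \emph{size} of a vertex set $X$ is $\sz X:=|X|/\Delta$, and that of a set $E$ of pairs is $\sz E:=|E|/\Delta^2$. Similarly, $\int_Xf$ means $\Delta^{-1}\sum_{v\in X}f(v)$. A \emph{sample of size $r$} is a function $\mu\colon V\to[0,1]$ with $\int_V\mu=r$. Part (ii) below is a weighted form of a result of Csaba~\cite{csaba}.

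\begin{proposition}\label{couple}
\begin{itemize}
\item[(i)] For any samples $\mu,\nu$ of size $2$ there is a probability distribution on $E(R)$ under which the tail and head are distributed in proportion to $\mu$ and $\nu$.
\item[(ii)] For any samples $\mu,\nu$ of size $r_{j+1}$ there is a function $\pi$, supported on $E(R)$, with $0\le\pi(b,c)\le\mu(b)\nu(c)$, $\int_V\pi(b,\cdot)=r_j\mu(b)$ and $\int_V\pi(\cdot,c)=r_j\nu(c)$ for all $b,c$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X,Y\subseteq V$, $x:=\int_X\mu$ and $y:=\int_Y\nu$. In (i), if $E(X,Y)=\emptyset$ then $x+y\le2$, which is Hall's condition. In (ii), the pairs in $E(X,Y)$ have total capacity at least $xy-\min\{x,y\}$. By the max-flow min-cut theorem and symmetry, it suffices to show that $x(y-1)-r_j(x+y-r_{j+1})\ge0$ for $0\le x\le y\le r_{j+1}$. This expression is linear in $x$, is non-negative at $x=0$, and equals $(y-r_j-1/2)^2$ at $x=y$.
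\end{proof}

\begin{lemma}\label{rigidk}
If $\sz V>r_k$, then $R$ is $k$-rigid.
\end{lemma}

\begin{proof}
Let $1\le j\le k$ and let $Q$ be a $(k-j)$-clique. Its common inneighbourhood $I(Q)$ and common outneighbourhood $O(Q)$ have size greater than $r_k-(k-j)\ge r_j$.

Given a potential, put $\phi_k:=\phi$. Recursively, let $\phi_{k-j}(Q)$ be the least average of $a\mapsto\phi_{k-j+1}(aQ)$ with respect to a sample of size $r_j$ supported on $I(Q)$. We claim that every sample $\nu$ of size $r_j$ on $O(Q)$ satisfies
\begin{equation}\label{avg}
\mathbb E_{c\sim\nu}\big[\phi_{k-j+1}(Qc)-w(c)\big]\le\phi_{k-j}(Q).
\end{equation}
For $j=1$, average \eqref{pot} using Proposition~\ref{couple}(i). To pass from $j$ to $j+1$, let $Q$ be a $(k-j-1)$-clique, let $\mu$ be the sample defining $\phi_{k-j-1}(Q)$, and take $\pi$ from Proposition~\ref{couple}(ii). Whenever they are defined, $\pi(\cdot,c)/\nu(c)$ and $\pi(b,\cdot)/\mu(b)$ are samples of size $r_j$ on $I(Qc)$ and $O(bQ)$. Hence
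\[
\mathbb E_\nu\big[\phi_{k-j}(Qc)-w(c)\big]\le\mathbb E_\pi\big[\phi_{k-j+1}(bQc)-w(c)\big]\le\mathbb E_\mu\,\phi_{k-j}(bQ),
\]
as claimed.

Suppose a set has size greater than $r_j$. If the mean of a function on this set equals its least, or its greatest, average over samples of size $r_j$, then the function is constant. So if $\sum_vw(v)\le0$, then \eqref{avg} with $j=k$ shows that $\phi_1$ and $\phi_1-w$ are the same constant, say $0$. Thus $w=0$. Now suppose that $\phi_i=0$ with $i<k$. Every $i$-clique $Q$ has $\sum_a\phi_{i+1}(aQ)\ge0\ge\sum_c\phi_{i+1}(Qc)$. Summing over $Q$ shows that equality always holds, so $\phi_{i+1}=0$. This proves (R1).

For (R2), let $Q$ be a $(k-1)$-clique. Any two vertices of $I(Q)$ have a common outneighbour in $O(Q)$, so $\phi(aQ)$ has a value $\phi'(Q)$ independent of $a$. Every $c\in O(Q)$ has an inneighbour in $I(Q)$, so $\phi(Qc)=\phi'(Q)+w(c)$. Thus $(\phi',w)$ satisfies the same identity with $k-1$ in place of $k$. Repeating this down to the empty clique gives $w=0$.
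\end{proof}

\section{Non-extremal digraphs are $2$-rigid}\label{sec:score}

The aim of this section is to remove the loss in Lemma~\ref{rigidk} when $k=2$.

\begin{lemma}\label{stable}
For every $\beta>0$ there is a $\gamma>0$ such that every digraph $R$ with $\delta^0(R)\ge(2/3-\gamma)|R|$ is $\beta$-extremal or $2$-rigid.
\end{lemma}

We take $\Delta:=(1/3+\gamma)|R|$, so $\sz V\le3$.

\subsection{The score}
A \emph{hole} is a pair $(S,T)$ of vertex sets with $E(S,T)=\emptyset$. It is \emph{low} if $S=\emptyset\ne T$, \emph{high} if $T=\emptyset\ne S$, and \emph{split} otherwise. Its \emph{score} in these three cases is, respectively,
\[
0,\qquad1,\qquad\frac12+\frac{\sz S-\sz T}4.
\]
Both sets of a split hole have size at most $1$, and we call $2-\sz S-\sz T$ its \emph{defect}.

A \emph{frame} assigns to each vertex $v$ a \emph{row hole} $(S_v,T_v)$ and a \emph{column hole} $(S'_v,T'_v)$, with $T_v\subseteq N^+(v)$ and $S'_v\subseteq N^-(v)$. We require every edge $bc$ to satisfy exactly one of $c\in T_b$ and $b\in S'_c$, and call it \emph{white} or \emph{black} accordingly. One should think of the black edges as those reached after one step, and of the two holes at $v$ as describing $v$ before and after that step. The \emph{gain} of a frame is the integral of the column scores minus that of the row scores.

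Fix a frame. Let $F$ be the set of vertices whose row hole is not low, and $X$ the set of those whose column hole is not high. Let $F_1\subseteq F$ and $X_1\subseteq X$ be the sets on which these holes are split. Put
\begin{gather*}
f:=\sz F,\qquad x:=\sz X,\qquad\lambda:=f+x-3,\qquad\sigma:=\sz{F_1}+\sz{X_1},\\
\alpha:=\int_{F_1}\sz{T_b}+\int_{X_1}\sz{S'_c},\qquad
\omega:=\int_{F_1}(1-\sz{S_b})+\int_{X_1}(1-\sz{T'_c}).
\end{gather*}
The \emph{stars} are the sets $\{b\}\times T_b$ with $b\in F_1$ and $S'_c\times\{c\}$ with $c\in X_1$. They are disjoint, have total size $\alpha\le\sigma$, and cover $E(F,X)$. The split holes have total defect $\omega+\sigma-\alpha$. Directly from the definition of the score,
\begin{equation}\label{gain}
4\cdot\text{gain}=\Gamma-4(3-\sz V),\qquad\text{where}\quad\Gamma:=\sigma+\alpha+\omega-4\lambda.
\end{equation}
Reversing all edges interchanges rows with columns and $F$ with $X$.

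\begin{lemma}\label{increment}
Every frame has $\Gamma\ge0$ and $|\alpha-2\lambda|\le\Gamma+\sqrt\Gamma$. Its total defect is at most $\Gamma+2\sqrt\Gamma$.
\end{lemma}

\begin{proof}
Put $\kappa:=2\lambda-\alpha$ and $\theta:=2\lambda-\sigma\le\kappa$. Then $\Gamma=\omega-\theta-\kappa$, and the total defect is $\Gamma+2\kappa\ge0$. This settles the case $\kappa\le0$. It remains to prove that $\Gamma\ge\kappa^2$ when $\kappa>0$.

By symmetry let $f\le x$. Put $\ell:=f-\sz{\NE(F,X)}\ge0$ and $p:=f-2$. Since $\alpha\ge\sz{E(F,X)}=fx-f+\ell$,
\begin{equation}\label{kap}
0<\kappa\le p(3-x)-\ell.
\end{equation}
In particular $\kappa\le p\le1$.

Put $F_0:=F\setminus F_1$ and $X_0:=X\setminus X_1$, and consider $(u,z)\in\NE(F,X)$. Say that $b\in F_1$ is a \emph{bad row} for $(u,z)$ if $z\in T_b$ and $u\notin S_b$. Say that $c\in X_1$ is a \emph{bad column} if $u\in S'_c$ and $z\notin T'_c$. Define
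\[
F':=(F\cap N^-(z))\setminus S'_z,\qquad X':=(X\cap N^+(u))\setminus T_u.
\]
Every $b\in F'$ has $z\in T_b$, and every $c\in X'$ has $u\in S'_c$. Let $bc\in E(F',X')$. If $c\in T_b$, then $u\notin S_b$ because $uc$ is an edge. If $b\in S'_c$, then $z\notin T'_c$ because $bz$ is an edge. So $b$ is a bad row or $c$ is a bad column. Consequently all of $F'$ is bad, or all of $X'$ is bad, or each of them is bad apart from a set of size at most $1$.

Both $F'$ and $X'$ have size at least $p$. Moreover $\sz{X'}\ge1+p$ if $u\in F_0$, and $\sz{F'}\ge1+p$ if $z\in X_0$. So the bad rows and columns have total size at least $p$ if one of these two conditions holds, and at least $2p$ if both hold.

On the other hand, fix $b\in F_1$. Each $z\in T_b$ has all of $S_b$ among its non-inneighbours. So the non-edges for which $b$ is a bad row have size at most $1-\sz{S_b}$. The analogous bound holds for columns, and double counting gives
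\[
\omega\ge p\big(\sz{\NE(F_0,X)}+\sz{\NE(F,X_0)}\big).
\]
The non-edges in $F\times X$ have size $f-\ell$. Those starting in $F_1$ have size at most $\sz{F_1}$, and those ending in $X_1$ have size at most $\sz{X_1}$. Hence, by \eqref{kap},
\[
\omega\ge p(2f-2\ell-\sigma)=p\big(2(3-x)-2\ell+\theta\big)\ge2\kappa+p\theta.
\]
Therefore $\Gamma\ge\kappa-(1-p)\theta\ge p\kappa\ge\kappa^2$.
\end{proof}

\subsection{Full pairs}
Suppose that Lemma~\ref{stable} fails for some $\beta$, and take a sequence of counterexamples with $\gamma\to0$. Then $\sz V=3-o(1)$, and
\begin{equation}\label{nonext}
\text{no set $A$ with $\sz A=1+o(1)$ has $\sz{E(A,A)}=o(1)$.}
\end{equation}
We write $\approx$, and say `almost all', when the exceptions have size $o(1)$.

Call $(S,T)$ \emph{full} if $\sz S,\sz T=1+o(1)$ and $\sz{E(S,T)}=o(1)$. The degree condition then shows that almost all pairs in $S\times(V\setminus T)$ and $(V\setminus S)\times T$ are edges. So if two full pairs overlap in either coordinate in size $\Omega(1)$, they almost coincide in both coordinates. Choose full pairs $(S_1,T_1),\dots,(S_q,T_q)$ with the $S_i$ disjoint and the $T_i$ disjoint, where $q\le3$ is as large as possible over all subsequences. Then every full pair almost coincides with one of these.

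If $q\ge2$, we put $S_3:=V\setminus(S_1\cup S_2)$ and $T_3:=V\setminus(T_1\cup T_2)$; for $q=3$ this is a negligible change. The six sets $S_s\times T_t$ with $s\ne t$ are called \emph{blocks}, and almost all of their pairs are edges. Let $J$ be the digraph on $\{1,2,3\}$ in which $st$ is an edge if $s\ne t$ and $\lim\sz{S_s\cap T_t}>0$. The matrix of all nine limits is doubly stochastic, so every edge of $J$ lies on a directed cycle. If $i$ is isolated in $J$ then $S_i\approx T_i$, so \eqref{nonext} gives $i=3$ and $q=2$.

\subsection{The proof of Lemma~\ref{stable}}
We show that our counterexamples satisfy (R1) and (R2). In both parts, write $\psi(bc):=\phi(bc)-w(c)$.

\medskip\noindent\emph{Step 1. From a potential to a random frame.}
Suppose that $(\phi,w)$ violates (R1). For $b\in V$ and $y\in\mathbb R$ define
\[
H(b,y):=\big(\{a\in N^-(b):\phi(ab)\le y\},\ \{c\in N^+(b):\psi(bc)>y\}\big).
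\]
By \eqref{pot} this is a hole. It is low for very negative $y$ and high for large $y$. For each $y$ we obtain a frame by giving $b$ the row hole $H(b,y)$ and the column hole $H(b,y+w(b))$; its black edges are those with $\psi\le y$. The difference of the two scores at $b$ integrates over $y$ to $w(b)$. So the integral of the gain over $y$ is at most $0$.

Call $y$ \emph{trivial} if $F$ or $X$ is empty. Then $f+x\le\sz V$, and the gain is at least $\sigma/4+\sz V-f-x\ge\sigma/4$. The non-trivial values form a bounded set. Suppose that this set has measure zero. Then for almost every $y$ we have $\sigma=0$ and $f+x=\sz V$, so all holes are low or all are high. It follows that $\psi$ is a constant $y_0$ and that $\min_a\phi(ab)=y_0$ for all $b$. So $w=0$ and $\phi$ is constant, a contradiction.

We may therefore scale $(\phi,w)$ so that the non-trivial values have measure $1$. Choose one of them uniformly at random. By \eqref{gain} and Lemma~\ref{increment}, $\mathbb E\,\Gamma=o(1)$, and the integral of $\sigma$ over the trivial values is $o(1)$. The row and column holes of a vertex differ only by a shift in $y$. Hence, for any $W\subseteq V$ and any family $\mathcal H$ of split holes,
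\begin{equation}\label{stat}
\mathbb E\,\sz{\{v\in W:(S_v,T_v)\in\mathcal H\}}=\mathbb E\,\sz{\{v\in W:(S'_v,T'_v)\in\mathcal H\}}+o(1).
\end{equation}

Call a frame \emph{tight} if $F,X\ne\emptyset$ and $\Gamma=o(1)$. Our random frame is tight with probability $1-o(1)$. By Lemma~\ref{increment}, in a tight frame
\begin{equation}\label{tight}
\sigma=\alpha+o(1)=2\lambda+o(1),
\end{equation}
and almost every split hole almost coincides with $(S_i,T_i)$ for some $i\le q$. We then say that it has \emph{kind} $i$.

We claim that $\sigma=\Omega(1)$ in every tight frame. Otherwise $\alpha,\lambda=o(1)$. Taking $f\le x$, we have $\alpha\ge f(x-1)$, so $f=o(1)$ and $x=3-o(1)$. Choose $b\in F$. The set $(X\cap N^+(b))\setminus T_b$ has size at least $x-2$ and lies in $X_1$, a contradiction. In particular $q\ge1$.

\medskip\noindent\emph{Step 2. The case $q=1$.}
Write $(S,T):=(S_1,T_1)$ and consider any sequence of tight frames. The row stars lie almost entirely in $V\times T$, and the column stars in $S\times V$. Therefore $F_1\cap S$, $X_1\cap T$ and $E(F\setminus S,X\setminus T)$ have size $o(1)$.

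Let $f_0,f_1,x_0,x_1$ be the limiting sizes of $F\cap S$, $F\setminus S$, $X\cap T$ and $X\setminus T$. Almost all pairs in $(F\cap S)\times(X\setminus T)$ lie in column stars. So if $f_0>0$, almost all of $X\setminus T$ lies in $X_1$. Likewise, if $x_0>0$ then almost all of $F\setminus S$ lies in $F_1$. By \eqref{tight},
\[
0<\lim\sigma=2(f_0+f_1+x_0+x_1-3)\le2(f_1+x_1-1).
\]
Suppose that $f_1,x_1>0$. The degree condition gives $f_1,x_1\le1$, so $f_0,x_0>0$. Then $f_1+x_1\le\lim\sigma$, which forces $f_1=x_1=1$. Thus $(F\setminus S,X\setminus T)$ is a second full pair, a contradiction.

If $f_1=0$, then $f_0>0$. So $x_1\le2(x_1-1)$, which gives $x_1=2$, and almost all of $V\setminus T$ lies in $X_1$. If $x_1=0$ then, symmetrically, almost all of $V\setminus S$ lies in $F_1$. In either case
\[
\sz{X_1\cap(S\setminus T)}-\sz{F_1\cap(S\setminus T)}+\sz{F_1\cap(T\setminus S)}-\sz{X_1\cap(T\setminus S)}\ge\sz{S\setminus T}-o(1).
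\]
By \eqref{stat} the left side has expectation $o(1)$. So $S\approx T$, contrary to \eqref{nonext}.

\medskip\noindent\emph{Step 3. The case $q\ge2$.}
Let $E^*$ be the union of the blocks. Every row and column of $E^*$ has size $2+o(1)$, so
\[
\sz{E^*\cap(F\times X)}=2\lambda+\sz{E^*\cap((V\setminus F)\times(V\setminus X))}+o(1).
\]
In a tight frame the stars cover $E(F,X)$ and have total size $2\lambda+o(1)$. So the following sets have size $o(1)$:
\begin{itemize}
\item[(a)] $E^*\cap((V\setminus F)\times(V\setminus X))$;
\item[(b)] the part of the stars outside $F\times X$;
\item[(c)] $E(F,X)\setminus E^*$.
\end{itemize}
By (a) and (b), almost all edges of $E^*$ with tail outside $F$ are white. For almost all $b\in F$, the set $T_b$ is empty or almost equal to one of $T_1,\dots,T_q$. So within each block almost every row is almost monochromatic. By symmetry so is almost every column, and therefore each block is almost monochromatic.

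Put $c(s,t):=1$ if $S_s\times T_t$ is almost black, and $c(s,t):=0$ otherwise. For almost all vertices we have the following.
\begin{itemize}
\item A vertex of $S_s$ has a row hole of kind $i$ exactly when $i\ne s$, $c(s,i)=0$ and $c(s,j)=1$, where $\{s,i,j\}=\{1,2,3\}$.
\item A vertex of $T_t$ has a column hole of kind $i$ exactly when $i\ne t$, $c(i,t)=1$ and $c(j,t)=0$, where $\{t,i,j\}=\{1,2,3\}$.
\end{itemize}
As $\sigma=\Omega(1)$, the function $c$ is not constant. Let $a_s(i)$ and $b_t(i)$ be the limiting probabilities of these two conditions on $c$. Thus $a_s(s)=b_t(t)=0$. Applying \eqref{stat} with $W=S_s\cap T_t$ shows that $a_s=b_t$ for all $st\in E(J)$. There are three possibilities for $J$.

Suppose first that $J$ contains two $2$-cycles, say $12,21,13,31$. Then $a_1=b_2=b_3$ and $b_1=a_2=a_3$ vanish in every coordinate. So $c$ is constant with probability $1-o(1)$, a contradiction.

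Suppose next that $J$ contains a triangle, say $12,23,31$. Then $a_s(s+1)=b_{s+1}(s)=0$ for all $s$, with indices modulo $3$. So with probability $1-o(1)$,
\[
c(s,s-1)\le c(s,s+1)\le c(s-1,s+1)\qquad\text{for all }s.
\]
These six inequalities form a cycle, so again $c$ is constant.

Otherwise $J$ has an isolated vertex, so $q=2$, $S_3\approx T_3$ and $E(J)=\{12,21\}$. No hole has kind $3$, so $a_1=b_2=0$ and $a_2=b_1=0$. With probability $1-o(1)$ we therefore have $c(1,3)=c(1,2)=c(3,2)$ and $c(2,3)=c(2,1)=c(3,1)$. These two values differ. Hence almost all of $S_3$ lies in $F_1$, and almost all of $T_3$ lies in $X_1$. Now (c) gives $\sz{E(S_3,T_3)}=o(1)$, contrary to \eqref{nonext}. This proves (R1).

\medskip\noindent\emph{Step 4. Property (R2).}
Let $\phi,w$ be as in (R2). The \emph{link} of $b$ is the bipartite graph with left side $N^-(b)$, right side $N^+(b)$ and edge set $E(N^-(b),N^+(b))$. On each component of the link, the values $\phi(ab)$ and $\psi(bc)$ all agree. If the link is connected, call this value $g(b)$. If $bc$ is an edge and both links are connected, then $g(b)=g(c)-w(c)$. So if all links are connected, $g$ is constant and $w=0$.

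Suppose that the link of some $b$ is disconnected. Both sides of each component have size at least $1-o(1)$. The left side of one component and the right side of the rest form a hole, and vice versa. So there are exactly two components, and they give two disjoint full pairs. Thus $q\ge2$. Moreover, for some $i\ne j$ the left sides of the components are almost $S_i,S_j$ and the right sides are almost $T_j,T_i$.

Call $v\in S_s\cap T_t$ \emph{typical} if it sends edges to almost all of $V\setminus T_s$ and receives edges from almost all of $V\setminus S_t$. Almost all vertices are typical. If such a $v$ has a disconnected link, then $s=t$ and $v$ has almost no outneighbours in $T_s$. Let $U$ be the set of typical vertices with connected links. Then $U$ meets every $S_i$ and $T_i$ in size $\Omega(1)$: this is clear if $i$ is not isolated in $J$, and follows from \eqref{nonext} if it is.

Any two vertices of $U$ therefore have a common outneighbour in $U$, and each has an inneighbour in $U$. So, after subtracting a constant from $\phi$, we have $g=w=0$ on $U$. Call $b$ \emph{settled} if $w(b)=0$ and all values $\phi(ab),\psi(bc)$ are $0$. Thus the vertices of $U$ are settled. If a component of the link of $b$ has a settled vertex $a$ on the left and a settled vertex $c$ on the right, then
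\[
w(b)=\phi(ab)=\psi(bc)=0.
\]
This shows first that all vertices with disconnected links are settled. So all typical vertices are settled, and a second application settles every vertex. This proves (R2), and completes the proof of Lemma~\ref{stable}.\hfill$\square$

\section{From rigidity to powers of Hamilton cycles}\label{sec:embed}

In this section we transfer the conclusions of Lemma~\ref{walks} from reduced digraphs to $G$.

\begin{lemma}\label{embed}
Let $1/n\ll\eta\ll1/k$, and let $G$ be a digraph on $n$ vertices with $\delta^0(G)\ge kn/(k+1)$. Suppose that, whenever $|Z|\le\eta n$, every reduced digraph of $G-Z$ with parameters $\eps,d\le\eta$ is $k$-rigid. Then $G$ contains the $k$th power of a Hamilton cycle.
\end{lemma}

\begin{proof}
Each such reduced digraph $R$ has $\delta^0(R)\ge(k/(k+1)-4\eta)|R|$, so Lemma~\ref{walks} applies to it. A \emph{connector} for disjoint $k$-cliques $X,Y$ of $G$ is a non-empty $k$-path $P$ such that $XPY$ is a $k$-path. An \emph{absorber} for a vertex $v$ is a $k$-path $P$ avoiding $v$, with at least $2k$ vertices, such that $V(P)\cup\{v\}$ spans a $k$-path with the same first $k$ and last $k$ terms.

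\medskip\noindent\textbf{Claim.} \emph{There is a $K=K(\eta,k)\ge k$ such that, whenever $|Z|\le\eta n/2$, all disjoint $k$-cliques $X,Y$ have a connector, and every vertex $v$ has an absorber, on at most $K$ vertices outside $Z$.}

\medskip
Delete $Z$ together with $X,Y$ or $v$. Apply Lemma~\ref{reg} with $\eps\ll d:=\eta$ to obtain $R$. There are boundedly many possibilities for $R$, so all walks chosen below may be taken to have bounded length.

Given $j$ vertices of $G$ and at most $k-j$ clusters, some cluster $U$ is an outneighbour in $R$ of these clusters and contains at least $d|U|$ common outneighbours of these vertices. Indeed, the clusters with the first property contain at least $(1/(k+1)-O(k\eta))n>dn$ such outneighbours in total. The same holds for inneighbours.

Let $X=x_1\dots x_k$. By this observation we can choose, one term at a time, a $k$-clique $U_1\dots U_k$ of $R$ such that $U_i$ contains at least $d|U_i|$ common outneighbours of $x_i,\dots,x_k$. Choose a $k$-clique to precede $Y$ in the same way. Join the two by Lemma~\ref{walks}(i). Lemma~\ref{key} turns this walk into a connector.

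For the absorber, choose clusters $U_1,\dots,U_k$ and then $U_{-1},\dots,U_{-k}$ in the same way, so that $U_{-k}\dots U_{-1}vU_1\dots U_k$ is a $k$-walk. Here an edge between $v$ and $U$ means that $v$ has at least $d|U|$ neighbours of the appropriate kind in $U$. Put $Q:=U_1\dots U_k$, and let $W$ be a $k$-walk of $R$ with at least $2k$ terms from $Q$ to $U_{-k}\dots U_{-1}$.

A \emph{tour} is a closed $k$-walk beginning with $Q$. For any closed $k$-walk $C$, we can travel from $Q$ to $C$ and back, with or without going round $C$. So $\chi(C)$ is a difference of the vectors of two tours. Tours can be concatenated, so Lemma~\ref{walks}(iii) gives tours $T,T'$ with $\chi(T)=\chi(T')+\chi(W)$. By prefixing the same tour to both, we may assume that they visit every cluster at least $20k^2$ times. Apart from $v$, the sequences
\[
TQ\qquad\text{and}\qquad T'WvQ
\]
contain each cluster equally often. Identify their positions, other than that of $v$, by a bijection which preserves clusters and matches the first $k$ and the last $k$ positions in order. Call these $2k$ positions \emph{fixed}.

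A \emph{clash} is a pair of positions, not both fixed, that are within distance $k$ in both sequences. Choose the bijection with the fewest clashes. Suppose that an unfixed position $z$ is in a clash. Exchange it in the second sequence with another unfixed position $z'$ of the same cluster. All but at most $8k^2+6k+1$ positions of that cluster are valid choices of $z'$ which leave neither $z$ nor $z'$ in a clash. Hence there are no clashes.

The union of the two corresponding $k$-paths, with $v$ removed, therefore has no double edges. It has maximum degree at most $4k$ and maps homomorphically to $R$. Embed it by Lemma~\ref{key}, restricting the positions within distance $k$ of $v$ to the appropriate neighbourhood of $v$. This proves the claim.

\medskip
Put $\rho:=\eta/(20K)$ and $\xi:=\rho^K\eta/(4K)$. By the claim, each pair $X,Y$ has at least $\eta n/(2K)$ disjoint connectors. By the degree condition, each vertex extends to a $k$-clique in at least this many disjoint ways. Choose a set $Z$ by including each vertex independently with probability $\rho$. By Chernoff's inequality we may assume that $|Z|\le2\rho n$, and that $Z$ contains at least $\xi n$ members of each of these polynomially many families. Using the claim, choose disjoint absorbers outside $Z$ for all vertices of $Z$. Join them into one $k$-path $P$ outside $Z$, with $|P|\le2K|Z|$.

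Let $\eps'\ll d'\ll\xi/K$ and $\ell:=\lceil1/d'\rceil$. Take a reduced digraph of $G-Z-V(P)$ with parameters $\eps',d'$ and clusters of size $m'$. By Lemma~\ref{walks}(ii), its all-ones vector is a finite sum $\sum_Ca_C\chi(C)$ with $a_C\ge0$. For each $C$ and each starting position on $C$, take $\lfloor(1-d')a_Cm'/\ell\rfloor$ copies of the walk that follows $C$ for $\ell$ terms. Together these walks visit each cluster between $(1-d')m'-O(1)$ and $(1-d')m'$ times. So Lemma~\ref{key} embeds them in turn as disjoint $k$-paths. We obtain at most $d'n$ paths, and at most $3d'n$ vertices of $G-Z-V(P)$ are left over.

Extend each leftover vertex to a $k$-clique using vertices of $Z$. Then join these cliques, the paths and $P$ cyclically by connectors inside $Z$. Fewer than $\xi n$ vertices of $Z$ are used, so all of this can be done greedily. Finally, insert each unused vertex of $Z$ into its absorber.
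\end{proof}

\section{The extremal case}\label{sec:extremal}

The aim of this section is to prove the following lemma.

\begin{lemma}\label{ext}
There are $\beta>0$ and $n_0$ such that every $\beta$-extremal digraph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge2n/3$ contains the square of a Hamilton cycle.
\end{lemma}

Take a sequence of counterexamples with $\beta\to0$ and $n\to\infty$. Put $m:=\lfloor n/3\rfloor$ and $\gamma:=1/100$. Each vertex has at most $m$ non-outneighbours and at most $m$ non-inneighbours, itself included.

Write $U\Rightarrow U'$ if each vertex of $U$ sends edges to all but $o(n)$ vertices of $U'$, and each vertex of $U'$ receives edges from all but $o(n)$ vertices of $U$. Write $U\Leftrightarrow U'$ if also $U'\Rightarrow U$. By the degree condition, the almost independent set has $n/3+o(n)$ vertices, and only $o(n^2)$ edges between it and its complement are missing. So there is a partition $V(G)=A\cup B\cup V_0$ with
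\[
|A|=n/3+o(n),\qquad|V_0|=o(n),\qquad A\Leftrightarrow B.
\]

\subsection{Two tools}
The first tool uses the exact degree condition to release vertices from classes that are too large. An \emph{out-triple} $(X,U,c)$ consists of vertex sets $X,U$ and an integer $c$ such that $|X|\le c+o(n)$, $|U|\ge n/4$, and each $u\in U$ has at most $c$ non-inneighbours in $X$. \emph{In-triples} are defined by reversing all edges.

\begin{lemma}\label{free}
Given at most six out- or in-triples $(X,U,c)$, we can declare some vertices of each $X$ to be \emph{released}, leaving at most $c$ unreleased, so that the following hold.
\begin{itemize}
\item[(i)] The union $W$ of $V_0$ and all released vertices has $o(n)$ elements.
\item[(ii)] Each vertex $v$ released from an out-triple has either $\gamma n$ outneighbours in $U$ or a designated outneighbour in $U\setminus W$, called its \emph{partner}. The same holds for in-triples and inneighbours.
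\item[(iii)] Each vertex has a partner for at most one triple, and the partners are distinct.
\end{itemize}
\end{lemma}

\begin{proof}
We describe the procedure for out-triples; in-triples are symmetric. Let $X'$ be the set of vertices of $X$ with fewer than $\gamma n$ outneighbours in $U$. If $|X'|\le c$, release $\max\{|X|-c,0\}$ vertices of $X\setminus X'$. Otherwise release all of $X\setminus X'$, and call $j:=|X'|-c=o(n)$ the \emph{demand} of the triple. Let $Z$ consist of $V_0$ and the vertices released so far, so $|Z|=o(n)$.

We build a matching by treating the triples with a demand in increasing order of demand, choosing $j$ edges from $X'$ to $U\setminus Z$ for each. Every $u\in U\setminus Z$ has at least $j$ inneighbours in $X'$; mark exactly $j$ of the corresponding edges. At any time the matching covers at most $12j$ vertices. These meet at most $12j(\gamma n+j)<j|U\setminus Z|$ marked edges, so another edge can be added. Release the tails of the chosen edges, and take their heads as partners.
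\end{proof}

Vertices outside $W$ are called \emph{ordinary}. A vertex has \emph{out-access} to $U$ if it has $\gamma n$ outneighbours in $U$, or a partner there from an out-triple. \emph{In-access} is defined similarly. The second tool is an exchange argument in the manner of Sauer and Spencer~\cite{ss}.

\begin{lemma}\label{fill}
Fix disjoint \emph{classes} of vertices of $G$, each of cardinality $\Omega(n)$. Let $H$ be a digraph of bounded degree, in which a set $H_0$ of $o(n)$ vertices has been embedded in $G$. Suppose that each other vertex of $H$ is assigned to a class, and that each class is assigned as many vertices as it has unused ones. Suppose also that, for every edge $xy$ of $H$ not inside $H_0$, the vertices $x,y$ are assigned to or embedded in classes $U,U'$ with $U\Rightarrow U'$. Then the embedding extends to $H$, in accordance with the assignment.
\end{lemma}

\begin{proof}
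Choose an injective extension that follows the assignment and has the fewest missing edges. A missing edge would have an end $x\notin H_0$. For all but $o(n)$ of the vertices $x'\notin H_0$ assigned to the same class, exchanging the images of $x$ and $x'$ leaves no missing edge at either. This contradicts our choice.
\end{proof}

\subsection{Three structures}
One possibility is the following.
\begin{itemize}
\item[(E1)] There is a constant $\zeta>0$ such that $|E(S,T)|\ge\zeta n^2$ for all $S,T\subseteq B$ with $|S|,|T|\ge(1/3-\zeta)n$.
\end{itemize}
Otherwise there are $S,T\subseteq B$ with $|S|,|T|=n/3+o(n)$ and $|E(S,T)|=o(n^2)$. Put $O_1:=S$, $O_2:=B\setminus S$, $I_1:=B\setminus T$ and $I_2:=T$. After moving $o(n)$ vertices to $V_0$, the degree condition gives $O_1\Rightarrow I_1$ and $O_2\Rightarrow I_2$. Let $B_{ij}:=I_i\cap O_j$. Then $|B_{11}|=|B_{22}|+o(n)$ and $|B_{12}|=|B_{21}|+o(n)$. Move each $B_{ij}$ with $o(n)$ vertices to $V_0$. Two possibilities remain.
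\begin{itemize}
\item[(E2)] $B_{11}$ and $B_{22}$ have $\Omega(n)$ vertices, while $B_{12}$ and $B_{21}$ are both empty or both have $\Omega(n)$ vertices.
\item[(E3)] $B_{11}=B_{22}=\emptyset$.
\end{itemize}

\subsection{The tripartite case}
Suppose that (E3) holds. Rename $B_{12},B_{21},A$ as $V_1,V_2,V_3$, so that $V_i\Leftrightarrow V_j$ for $i\ne j$. Each vertex has fewer than $\gamma n$ outneighbours in at most one $V_i$. So we can partition $V(G)$ into sets $X_i^+\supseteq V_i$ whose members have $\gamma n$ outneighbours in $V_j$ for both $j\ne i$. Define $X_i^-$ likewise for inneighbours. Apply Lemma~\ref{free} to the out-triples $(X_i^+,V_i,m)$ and the in-triples $(X_i^-,V_i,m)$.

Put $s(v):=i$ for the unreleased vertices of $X_i^+$. Label the released ones so that each of $1,2,3$ is used exactly $m$ times, leaving $n-3m\le2$ \emph{spare} vertices unlabelled. Using the sets $X_i^-$, define labels $t(v)$ on the $3m$ non-spare vertices in the same way. Each non-spare $v$ has out-access to $V_j$ for all $j\ne s(v)$, and in-access to $V_j$ for all $j\ne t(v)$. Ordinary vertices of $V_i$ have $s=t=i$.

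The pairs $(s(v),t(v))$ with $s(v)\ne t(v)$ form a multidigraph on $\{1,2,3\}$ with equal in- and outdegree at each vertex. It decomposes into $2$-cycles and triangles, all triangles having the same orientation. By renaming the classes we may assume that $t=s+1$ modulo $3$ on the triangles. For a spare $v\in X_i^-$ put $t(v):=i$ and $s(v):=i-1$. It has the same access properties, since it has out-access to all three classes.

Start with the cyclic word $(123)^m$, and make the following changes at places far apart.
\begin{itemize}
\item For each $v\in W$ with $s(v)=t(v)$, replace one digit $s(v)$ by $v$.
\item For each $v$ that is spare or belongs to a triangle, insert $v$ after a digit $s(v)$. For each triangle, also delete one period $123$.
\item For each $2-$cycle, given by vertices $x$ and $y$ with labels $(s,t)=(1,2)$ and $(2,1)$ respectively, replace $(123)^5$ by
\[
1\,2\,3\,y\,1\,3\,2\,1\,3\,2\,1\,3\,x\,2\,3.
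\]
For the other $2$-cycles, shift all digits cyclically.
\end{itemize}
Each non-spare $v\in W$ accounts for the loss of one digit $s(v)$. So the digit $i$ now occurs $|V_i\setminus W|$ times. Digits at distance at most two are distinct. The two digits before $v\in W$ differ from $t(v)$, and the two after it differ from $s(v)$.

Let $H$ be the square of the cycle on the positions of this word. For each $v\in W$, embed the four surrounding digits as ordinary vertices of the indicated classes. Start with the partner of $v$ if it is needed, and avoid all other partners. Every further choice has at least $\gamma n-o(n)$ options. Lemma~\ref{fill}, with the classes $V_i\setminus W$, completes the embedding of $H$. This is a contradiction.

\subsection{Inserting the independent set}
We treat (E1) and (E2) together as far as possible. Let $X_0^+$ consist of $A$ and those vertices of $V_0$ with fewer than $\gamma n$ outneighbours in $A$. Each vertex of $X_0^+$ sends edges to all but $2\gamma n$ vertices of $B$. Define $X_0^-$ symmetrically. We apply Lemma~\ref{free} to the out-triple $(X_0^+,A,m)$ and the in-triple $(X_0^-,A,m)$, together with four more triples in case (E2).

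Let $P$ and $Q$ be the sets of unreleased vertices of $X_0^+$ and $X_0^-$. Vertices outside $P$ have out-access to $A$, and vertices outside $Q$ have in-access to $A$. Put
\[
A':=P\cap Q,\qquad B':=V(G)\setminus A',\qquad h:=|P\triangle Q|,\qquad z:=n-3|A'|-h.
\]
Then $A\setminus W\subseteq A'$ and $h,z=o(n)$. As $|P|,|Q|\le m$, we have $h\le2(m-|A'|)$, and so
\begin{equation}\label{count}
z\ge h/2,\qquad|B'|=2|A'|+h+z\ge2m.
\end{equation}

For each $v\in W\cap B'$ we will choose a path $u_3u_2u_1vy_1y_2y_3$, its \emph{segment}, whose other vertices lie in $B\setminus W$. We will also choose an outneighbour $a_v^+\in A\setminus W$ of $v$ if $v\notin P$, and an inneighbour $a_v^-\in A\setminus W$ if $v\notin Q$. These are to be joined in both directions to all $u_i$ and $y_i$. If $v\in P$ we require the edge $vy_2$, and call $vy_1y_2$ a \emph{forced triple}. If $v\in Q$ we require the edge $u_2v$, and call $u_2u_1v$ a forced triple. All vertices chosen are to be distinct. There are $h$ forced triples.

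A \emph{layout} is a Hamilton cycle of $G[B']$ containing all segments, cut into intervals which are edges or $3$-cliques, the latter being the forced triples and $z$ further triples outside the segments. By \eqref{count}, a layout has exactly $|A'|$ intervals.

\begin{proposition}\label{layout}
If $G$ has a layout, then it contains the square of a Hamilton cycle.
\end{proposition}

\begin{proof}
It suffices to place one vertex of $A'$ in each gap between intervals, so that it receives edges from the two preceding vertices and sends edges to the two following ones. These four vertices include at most one $v\in W$, and in that case they lie in the segment of $v$. If $v$ precedes the gap then $v\notin P$, and we use $a_v^+$. Otherwise $v\notin Q$, and we use $a_v^-$.

Each remaining gap accepts all but $o(n)$ vertices of $A'$. Each remaining vertex of $A'$ fits all but $4\gamma n$ of the remaining gaps. Hall's theorem completes the assignment.
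\end{proof}

\subsection{Finding a layout}\mbox{}

\medskip\noindent\textbf{Case 1.} \emph{(E1) holds.}

\medskip
For each $v\in W\cap B'$ choose $a_v^\pm$, and then choose the segment greedily. This is possible because every vertex has at least $n/3-o(n)$ in- and outneighbours in $B$, and the chord of a forced triple excludes at most $2\gamma n$ options. By (E1), every outneighbourhood in $B$ spans at least $\zeta n^2$ edges. So we can choose $z$ disjoint $3$-cliques among the unused ordinary vertices of $B$.

Let $\nu\ll\tau\ll\zeta$, where we may assume that $\zeta$ is small. We claim that $G[B]$ is a robust $(\nu,\tau)$-outexpander. Suppose that $S$ violates this, and put $T:=B\setminus RN_\nu(S)$. Then $|E(S,T)|\le\nu n^2$, $|S|+|T|>(1-\nu)|B|$ and $|S|,|T|\ge\tau n/3$. The degree condition gives $|S|,|T|\le m+3\nu n/\tau$. Hence $|S|,|T|\ge(1/3-\zeta/2)n$, contrary to (E1). The same argument applies after deleting $o(n)$ vertices and adding one vertex with at most $m+1$ non-neighbours of each kind.

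For $u\in B$ put $N_1:=N^+(u)\cap B$ and $N_{j+1}:=RN_\nu(N_j)$, working in $G[B]$. These sets grow until $N_j=B$, which holds for all $j\ge1/\nu+2$. Working backwards, we can join $u$ to any other vertex of $B$ by a path of bounded length and prescribed parity, whose interior avoids any given $o(n)$ vertices. So we can join the segments and the $z$ cliques into one path in $G[B']$ on $o(n)$ vertices, with an even number of vertices between consecutive triples.

Contract this path, if it is non-empty, to a vertex with the inneighbours of its first vertex and the outneighbours of its last. Theorem~\ref{kot} now gives a Hamilton cycle of $G[B']$ containing the path. By \eqref{count} the number of vertices outside the triples is even, so this cycle gives a layout.

\medskip\noindent\textbf{Case 2.} \emph{(E2) holds.}

\medskip
Partition $V(G)\setminus X_0^+$ into sets $X_i^+\supseteq O_i$, for $i=1,2$, whose members have $\gamma n$ outneighbours in $I_i$. Similarly partition $V(G)\setminus X_0^-$ into sets $X_i^-\supseteq I_i$ whose members have $\gamma n$ inneighbours in $O_i$. Put $c:=m-1$ if $B_{12}=\emptyset$, and $c:=m$ otherwise. Our four further triples are the out-triples $(X_i^+,I_{3-i},c)$ and the in-triples $(X_i^-,O_{3-i},c)$. The value $m-1$ is permitted because, when $B_{12}=\emptyset$, the two sets of each triple are disjoint and every vertex is a non-neighbour of itself.

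Put $s(v):=i$ for the unreleased vertices of $X_i^+$, for $i=1,2$. All other vertices of $B'$ have out-access to both $I_1$ and $I_2$. As $|B'|\ge2m$, we can extend $s$ to a map $B'\to\{1,2\}$ with $|s^{-1}(1)|=m$. Define $t$ likewise from the sets $X_i^-$. If $c=m-1$ there are at least two choices for $s$, and we ensure that $s\ne t$. Every $v\in B'$ has out-access to $I_{s(v)}$ and in-access to $O_{t(v)}$. Ordinary vertices of $B_{ij}$ have $(t,s)=(i,j)$.

Choose the segments so that each edge $xy$ along them has $s(x)=t(y)$. For each $v$, first place its partner if it is needed, as one of $u_1,y_1,a_v^+,a_v^-$. Then make the other choices greedily, working outwards from $v$ and avoiding all other partners. There are always at least $\gamma n-o(n)$ options.

An \emph{item} is a segment or a vertex of $B_{12}\cup B_{21}$ outside the segments. Regard it as an arc from the $t$-label of its first vertex to the $s$-label of its last. As $|s^{-1}(1)|=|t^{-1}(1)|$, there are equally many arcs from $1$ to $2$ and from $2$ to $1$. This number is positive. That is clear if $B_{12}\ne\emptyset$; otherwise the segment of a vertex with $s(v)\ne t(v)$ gives such an arc.

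So the items can be ordered along an Euler circuit. Each junction between consecutive items has a label in $\{1,2\}$, and both labels occur. Mark one junction of each label. Any number of unused ordinary vertices of $B_{ii}$ may be placed at a junction labelled $i$.

The forced triples divide this cyclic sequence into \emph{stretches}, each containing a junction. Make each stretch with no marked junction even, by inserting one vertex at a junction if necessary. Then insert all remaining ordinary vertices of $B_{ii}$ at the marked junction labelled $i$. This gives two runs of length $\Omega(n)$, in which we place the $z$ further triples.

If $h=0$, or if both runs lie in the same stretch, put all $z$ triples in the first run. Otherwise $z\ge1$ by \eqref{count}, and the lengths of the two stretches containing the runs have sum congruent to $z$ modulo $2$. So we can share the triples between the runs in such a way that each receives a number with the same parity as its stretch. Within a run, place the triples consecutively, with an even number of vertices between the start of the stretch and the first of them. By \eqref{count}, all remaining intervals can now be cut into pairs.

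Let $H$ be the cycle on this sequence together with the chords of the triples. Keep the segments fixed, and regard each other vertex as a position assigned to its class $B_{ij}\setminus W$. Since $B_{ij}\Rightarrow B_{jl}$, Lemma~\ref{fill} embeds $H$ and yields a layout.

\medskip
In both cases Proposition~\ref{layout} gives a contradiction. This proves Lemma~\ref{ext}.\hfill$\square$

\section{Proofs of Theorems~\ref{main} and~\ref{higher}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\beta$ from Lemma~\ref{ext}, and let $1/n\ll\eta\ll\beta$. We may assume that $G$ is not $\beta$-extremal. Let $|Z|\le\eta n$, and let $R$ be a reduced digraph of $G-Z$ with parameters $\eps,d\le\eta$. Then $\delta^0(R)\ge(2/3-4\eta)|R|$.

If $R$ were $(\beta/2)$-extremal, the union of the relevant clusters would have at least $(1/3-\beta)n$ vertices and would span at most $(\beta/2+2\eta)n^2$ edges of $G$. This is impossible, so $R$ is $2$-rigid by Lemma~\ref{stable}. The theorem follows from Lemma~\ref{embed}.
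\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $1/n\ll\eta'\ll\eta,1/k$. Let $R$ be any of the reduced digraphs in Lemma~\ref{embed}, with $\eta'$ in place of $\eta$. Then $\delta^0(R)\ge(1-1/r_k+\eta-4\eta')|R|$, so we can take $\Delta<|R|/r_k$. By Lemma~\ref{rigidk}, $R$ is $k$-rigid. As $r_k\ge k+1$, Lemma~\ref{embed} applies.
\end{proof}

\section{Concluding remarks}

Question~\ref{q} remains open for $k\ge3$, and for $k=2$ when $n$ is small. The only loss in Theorem~\ref{higher} comes from the terms $1/(4r_j)$ in Proposition~\ref{couple}(ii). Lemma~\ref{increment} avoids this loss for $k=2$ by showing that it is always paid for by the defects of the holes. We have not found an analogue of this for larger $k$. By Lemma~\ref{embed}, a positive answer to the following question would resolve Question~\ref{q} asymptotically.

\begin{question}
Let $k\ge3$. Is every digraph $R$ with $\delta^0(R)>k|R|/(k+1)$ $k$-rigid?
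\end{question}

It would also be interesting to extend the main result of~\cite{st} to digraphs.

\begin{question}
Let $\eta>0$ and let $n$ be large. Suppose that the increasing out- and indegree sequences of an $n$-vertex digraph $G$ satisfy $d_i^+,d_i^-\ge(1/3+\eta)n+i$ for all $i\le n/3$. Must $G$ contain the square of a Hamilton cycle?
\end{question}

\begin{thebibliography}{99}
\bibitem{abkp} P. Allen, J. B\"ottcher, Y. Kohayakawa and Y. Person, Tight Hamilton cycles in random hypergraphs, \emph{Random Structures Algorithms} 46 (2015).
\bibitem{as} N. Alon and A. Shapira, Testing subgraphs in directed graphs, \emph{J. Comput. System Sci.} 69 (2004).
\bibitem{csaba} B. Csaba, Regular spanning subgraphs of bipartite graphs of high minimum degree, \emph{Electron. J. Combin.} 14 (2007).
\bibitem{cdkm} A. Czygrinow, L. DeBiasio, H. A. Kierstead and T. Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} 24 (2015).
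\bibitem{dhlmpt} L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.
\bibitem{dirac} G. A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} 2 (1952).
\bibitem{fk} G. Fan and H. A. Kierstead, Hamiltonian square-paths, \emph{J. Combin. Theory Ser. B} 67 (1996).
\bibitem{gh} A. Ghouila-Houri, Une condition suffisante d'existence d'un circuit hamiltonien, \emph{C. R. Acad. Sci. Paris} 251 (1960).
\bibitem{kss2} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, On the square of a Hamiltonian cycle in dense graphs, \emph{Random Structures Algorithms} 9 (1996).
\bibitem{kssk} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998).
\bibitem{kot} D. K\"uhn, D. Osthus and A. Treglown, Hamiltonian degree sequences in digraphs, \emph{J. Combin. Theory Ser. B} 100 (2010).
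\bibitem{ls} R. Lang and N. Sanhueza-Matamala, On sufficient conditions for spanning structures in dense graphs, \emph{Proc. London Math. Soc.} 127 (2023).
\bibitem{lss} I. Levitt, G. N. S\'ark\"ozy and E. Szemer\'edi, How to avoid using the Regularity Lemma: P\'osa's conjecture revisited, \emph{Discrete Math.} 310 (2010).
\bibitem{rrs} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{ss} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory Ser. B} 25 (1978).
\bibitem{st} K. Staden and A. Treglown, On degree sequences forcing the square of a Hamilton cycle, \emph{SIAM J. Discrete Math.} 31 (2017); arXiv:1412.3498.
\bibitem{note} A. Treglown, A note on some embedding problems for oriented graphs, \emph{J. Graph Theory} 69 (2012).
\bibitem{dirhs} A. Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 24 (2015).
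\bibitem{wwy} Z. Wang, S. Wei and J. Yan, The exact total degree threshold for the square of a Hamilton cycle in digraphs, arXiv:2607.13831.
\bibitem{zwy} J. Zhang, Z. Wang and J. Yan, A generalization of the Hamiltonian cycle in dense digraphs, arXiv:2407.18636.
\end{thebibliography}

\end{document}
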